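# Restriction of a tempered representation of $p$-adic $GL(n)$ to an elliptic maximal torus: a multiplicity one theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an elliptic maximal torus of $GL_n(F)$, where $F$ is any $p$-adic field. To a regular element of its Lie algebra we attach explicit Hecke operators commuting with $T$. The simplest ones are twisted integrals over conjugacy classes. We prove that every irreducible tempered representation has an orthonormal basis of joint eigenvectors of $T$ and these operators. For all square-integrable representations, and for almost all tempered ones, the joint spectrum is simple, so that this basis is canonical.

*Key words:* elliptic maximal torus, multiplicity one, Hecke operator, shift of argument. *MSC:* 22E50.

## 1. Introduction

A multiplicity-free restriction to a torus provides a representation with a basis, each vector of which is determined by its eigenvalues. Maktouf and Torasso [MT] describe such a basis for the Weil representation and an elliptic maximal torus of the symplectic group. Their parallel results for maximal compact subgroups have been extended to residual characteristic $2$ by Takahashi [Ta]. The irreducible representations of $GL_2$ also restrict to elliptic tori without multiplicity (see [Tu]).

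These representations are very small, and the property fails for larger ones. In a tempered representation of $GL_n$, the space of vectors of level $l$ has dimension of order $q^{ln(n-1)/2}$, where $q$ is the cardinality of the residue field. Only about $q^{l(n-1)}$ characters of an elliptic torus are available, so the multiplicities are unbounded for $n\geq3$.

For finite-dimensional representations of a complex simple Lie algebra, the remedy is known. The Cartan subalgebra lies in the quantum shift of argument algebra, and Feigin, Frenkel and Rybnikov [FFR] proved that this algebra has simple spectrum for a generic shift. In this article we prove a $p$-adic counterpart of their theorem. There is no restriction on $n$, on $p$, or on the ramification of the torus.

Let $F$ be a finite extension of $\mathbb Q_p$ and $\psi$ a non-trivial character of $F$. Let $\mu\in M_n(F)$ generate a field $E$ of degree $n$, and put $T=E^\times$. Every elliptic maximal torus of $G=GL_n(F)$ arises in this way. Let $(\pi,\mathcal H)$ be an irreducible tempered representation of $G$. To a conjugacy class $O\subset G$ we attach the operator
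$$v\longmapsto\int_O\psi(\operatorname{tr}\mu g)\,\pi(g)v\,dg .$$
More generally, we consider the operators
$$H_Lv=\int\psi(\operatorname{tr}\mu P_1)\,\pi(P(0))v\,dP,$$
where $P(z)=z^k+P_1z^{k-1}+\dots+P_k$ runs over the monic matrix polynomials with a given cokernel $L$ (paragraph 2.1).

We show that these integrals converge in $\mathcal H$ when $v$ is smooth (Theorem 3.4.1). We then show that they are all diagonal in one orthonormal basis of $T$-weight vectors, and that every smooth vector is a finite linear combination of basis vectors. If $\pi$ satisfies a regularity condition on its exponents, distinct basis vectors have distinct eigenvalues (Theorem 6.2.1). This condition holds for all square-integrable representations, in particular for all unitary supercuspidal ones, and for Plancherel-almost all tempered representations (Lemma 6.1.2). We do not decide whether the spectrum is simple for the remaining tempered representations.

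The $H_L$ are Hecke operators in the sense of the analytic Langlands correspondence [EFK1, BK1]. The curve is the projective line, with the representation $\pi$ placed at $0$ and an irregular singularity of type $\mu$ at $\infty$. Etingof, Frenkel and Kazhdan conjecture discreteness of the spectrum in a general ramified setting [EFK3]. For $PGL_2$ it has been proved with parabolic structures, in genus $0$ in [EFK2] and in every genus by Polishchuk [P]. Klyuev and Wang [KW] treat $PGL_2$ with wild ramification over $\mathbb C$. Braverman and Kazhdan [BK2] study groups of higher rank with two regular singular points, where the operators act on a square-integrable representation by scalars. We know of no published theorem on simplicity of the spectrum in higher rank over a $p$-adic field.

The proof has three parts.

- In Section 3 we obtain convergence from a borderline estimate for tempered representations, improved by moving the singular point.
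- In Section 4 we show that a smooth vector generates a finite-dimensional unitary Hecke module. Passing to integral models and finite rings is an idea of [BKPW]. Here the ellipticity of $\mu$ bounds the models that occur.
- In Section 5 we show that a single linear form and its Hecke translates detect every vector. We use the mirabolic Fourier expansion of Piatetski-Shapiro and Shalika [S], in the geometric form due to Drinfeld and Laumon [L], with a triangularity argument modelled on the Casselman–Shalika formula.

The shape of the operators for $k=1$ was suggested by the description of the shift of argument algebra by quasi-derivations [IS].

## 2. The Hecke operators

**2.1.** We keep the notation of the introduction, with $n\geq2$. Let $\mathfrak o$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\kappa$ the residue field. After rescaling $\mu$, we may assume that $\psi$ is trivial on $\mathfrak o$ but not on $\varpi^{-1}\mathfrak o$. We write $\pi^\infty$ for the space of smooth vectors.

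Let $\mathfrak L$ be the set of classes of $F[z]$-modules $L$ such that $L$ is generated by $n$ elements, $z$ is invertible on $L$, and $\dim_FL=nk$ for some $k\geq1$. Let $\mathcal P_L$ be the set of monic $P\in M_n(F[z])$ of degree $k$ with $F[z]^n/F[z]^nP\simeq L$. For $I\in\operatorname{Hom}_F(F^n,L)$ put $\Delta(I)=\det(I,zI,\dots,z^{k-1}I)$. Taking the kernel of the induced map $F[z]^n\to L$ gives a bijection
$$\operatorname{Aut}(L)\backslash\{I:\Delta(I)\neq0\}\simeq\mathcal P_L .$$
We let $dP$ be the quotient of $|\Delta(I)|^{-n}dI$ by a Haar measure of the unimodular group $\operatorname{Aut}(L)$. For $k=1$, this is the invariant measure on a conjugacy class of $G$.

For $v\in\pi^\infty$ we put
$$H_Lv=\lim_{i\to\infty}\int_{\Omega_i}\psi(\operatorname{tr}\mu P_1)\,\pi(P(0))v\,dP. \tag{2.1}$$
Here $(\Omega_i)$ is any increasing exhaustion of $\mathcal P_L$ by compact open sets, all stable under conjugation by one open subgroup of $G$.

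**2.2.** The stacks used below are increasing unions of open substacks $\mathcal X=X/\mathbf H$. Here $X$ is an $F$-variety and $\mathbf H$ is an extension of a product of general linear groups by a unipotent group. A sheaf $\mathcal F$ on $\mathcal X$ is an $\mathbf H(F)$-equivariant sheaf of complex vector spaces on $X(F)$, in the sense of [BZ1]. A line bundle $\mathcal D$ gives a sheaf $|\mathcal D|$ of rank one, and $\omega$ denotes a canonical bundle. We put
$$\Gamma(\mathcal X,\mathcal F)=\Gamma_c\bigl(X(F),\mathcal F\otimes|\omega_{X/\mathcal X}|\bigr)_{\mathbf H(F)},$$
and take the inductive limit for a union. This space does not depend on the presentation (see [GK, §6] and [BK2, §2]). We use three standard properties.

(a) Sections can be pulled back along proper representable maps, and relative densities can be integrated along smooth representable maps. These operations are compatible with base change. In particular, a compactly supported section on a smooth chart defines an element of $\Gamma$.

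(b) If all stabilizers are unipotent and $\mathcal U$ is open, the following sequence is exact:
$$0\to\Gamma(\mathcal U,\mathcal F)\to\Gamma(\mathcal X,\mathcal F)\to\Gamma(\mathcal X\smallsetminus\mathcal U,\mathcal F)\to0 .$$
Indeed, the higher homology of $\mathbf H(F)$ vanishes. To see this, stratify so that geometric quotients exist and localize on these quotients. Then apply Shapiro's lemma and the exactness of coinvariants for unipotent groups.

(c) If $\mathcal X$ maps to a variety, a non-zero element of $\Gamma(\mathcal X,\mathcal F)$ has non-zero restriction to some fibre. This is the localization principle.

**2.3.** Let $z$ be the coordinate on $\mathbb P^1$ and $t=1/z$. Let $\mathcal X_j$ be the stack of vector bundles $V$ of rank $j$ on $\mathbb P^1$ with a framing $\iota:V_\infty\simeq F^j$. Its components are indexed by the degree, and its stabilizers are unipotent.

Let $\mathcal D$ be the line bundle $\det R\Gamma(V)$. The framing identifies $\mathcal D(V(\infty))$ with $\mathcal D(V)$. It also trivializes $\det V$ over $\mathbb A^1$.

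Let $x$ be a closed point of $\mathbb G_m$, with residue field $F_x$, and let $1\leq r\leq j$. Let $\mathcal Z_{r,x}$ be the stack of inclusions $V\subset V'$ of framed bundles with $V'/V\simeq F_x^r$. Let $p$ and $p'$ be its projections, given by $V$ and $V'$. Both are smooth and proper, their fibres being Grassmannians over $F_x$.

**Lemma 2.3.1.** *(i) Regular functions on a component of $\mathcal X_j$ are constant.*

*(ii) We have $\omega_{\mathcal X_j}\simeq\mathcal D^{2j}$.*

*(iii) We have $\omega_p\simeq(\mathcal D(V')\otimes\mathcal D(V)^{-1})^j\simeq\omega_{p'}^{-1}$.*

*Proof.* (i) The bundles whose summands have degrees differing by at most $1$ form a dense open substack. It is a gerbe over a Grassmannian.

(ii) After a twist, $V$ has a resolution
$$0\to\mathcal O(-1)\otimes W'\to\mathcal O\otimes W\to V\to0,\qquad W'=H^0(V(-1)),\quad W=H^0(V). \tag{2.2}$$
Then $R\operatorname{Hom}(V,V)$ is the complex $\operatorname{End}W'\oplus\operatorname{End}W\to\operatorname{Hom}(W',W)^2$. Both $\det W$ and $\det W'$ are isomorphic to $\mathcal D$, and $\dim W-\dim W'=j$. So the determinant of the complex is $\mathcal D^{2j}$.

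(iii) On the Grassmannian of subspaces $Q$ of a space of dimension $j$ with trivialized determinant, the canonical bundle is $(\det Q)^j$. On the Grassmannian of quotients $Q$, it is $(\det Q)^{-j}$. Apply this to $Q=V'/V$. ∎

We write $\doteq$ for equality up to a positive factor that depends only on the degrees and the operators concerned. All our correspondences are built from the $\mathcal X_j$ by fibrations in flag varieties, in affine spaces, or in quotients of affine spaces by translations. By (i), an isomorphism of line bundles on such a correspondence is unique up to a constant on each component. Two operators defined by the same correspondence therefore agree in the sense of $\doteq$.

**2.4.** Let $\nu\in M_j(F)$. The lifts of a framing to $V/t^2V$ form a torsor under $1+tM_j(F)$. The character $1+tY\mapsto\psi(\operatorname{tr}\nu Y)$ thus defines a sheaf $\psi_\nu$ of rank one on $\mathcal X_j$. Likewise the frames of $V_0$ and the module $\pi^\infty$ define a sheaf $\pi(V_0)$ on $\mathcal X_n$. We put
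$$\mathcal M=\bigoplus_d\mathcal M^d=\Gamma\bigl(\mathcal X_n,\ |\mathcal D|^n\otimes\psi_\mu\otimes\pi(V_0)\bigr).$$
The trivial bundle is an open point of $\mathcal X_n$, so $\pi^\infty\subset\mathcal M^0$.

By Lemma 2.3.1 (iii), the formulas
$$A_{r,x}\varphi(V)=\int_{V\subset V'}\varphi(V'),\qquad B_{r,x}\varphi(V')=\int_{V\subset V'}\varphi(V),\qquad S\varphi(V)=\varphi(V(\infty))$$
define operators on $\mathcal M$. The first two are $p_*p'^*$ and $p'_*p^*$. The torus $T$ acts by changing the framing, $|\mathcal D|^n$ being regarded as the sheaf of half-densities. On $\pi^\infty$ this is the given action of $T$.

A *word* is a product of these operators, of $S^{-1}$ and of elements of $T$, multiplied on each $\mathcal M^d$ by a non-zero constant.

Multiplication by the minimal polynomial of $x$ shows that $A_{n,x}$ is a non-zero multiple of $S^{\deg x}$. Moreover $B_{r,x}\doteq A_{n-r,x}A_{n,x}^{-1}$, where $A_{0,x}=1$. Hence any word can be written without the $B_{r,x}$, and also without the $A_{r,x}$.

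## 3. Study of the scalar product

In this section we map $\mathcal M^0$ to $\mathcal H$ and identify the words with the operators (2.1).

**3.1.** Let $\mathcal B$ be the stack of bundles of rank $n$ without framing. Let $\sigma$ be the representation of $GL_n(F[t]/t^2)$ compactly induced from $1+tY\mapsto\psi(\operatorname{tr}\mu Y)$. It is realized on $C_c^\infty(G)$ and preserves the $L^2$ product. Since $\mathcal X_n$ is a $G$-torsor over $\mathcal B$,
$$\mathcal M=\Gamma\bigl(\mathcal B,\ |\omega|^{1/2}\otimes\pi(V_0)\otimes\sigma(V/t^2V)\bigr).$$
The isomorphism $\omega_{\mathcal Z}^2\simeq p^*\omega\otimes p'^*\omega$ given by Lemma 2.3.1 descends to $\mathcal B$. Indeed, $G$ acts on it by an algebraic character which is trivial on the centre.

Let $\varphi,\varphi'$ be compactly supported sections on smooth charts $C,C'$ of $\mathcal B$. A point of $C\times_{\mathcal B}C'$ is a triple $(b,b',\gamma)$ with $\gamma:V_b\simeq V_{b'}$. We put
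$$\langle\varphi,\varphi'\rangle=\int_{C\times_{\mathcal B}C'}\langle\gamma\varphi(b),\varphi'(b')\rangle, \tag{3.1}$$
the integrand being a density.

**Proposition 3.1.1.** *The integral (3.1) converges absolutely.*

**3.2.** We need two elementary estimates.

**Lemma 3.2.1.** *Let $f,f'\in C_c^\infty(G)$. The coefficient $\langle\sigma(g(1+tY))f,f'\rangle$ vanishes for $g$ outside a compact set. When $\operatorname{tr}Y$ stays bounded, it is $O((1+|Y|)^{-1/2})$.*

*Proof.* The coefficient is $\int\psi(\operatorname{tr}\mu^hY)f(h)\overline{f'(hg^{-1})}\,dh$, where $\mu^h=h^{-1}\mu h$. This gives the first assertion.

Let $X$ be nilpotent of rank one. Replace $h$ by $h(1+uX)$ and average over $u$ in a small ball. The phase is quadratic in $u$, with leading coefficient $-\operatorname{tr}(\mu^hX)\operatorname{tr}(XY)$. As $\mu$ is not scalar, the $X$ with $\operatorname{tr}(\mu^hX)\neq0$ span $\mathfrak{sl}_n$. Locally in $h$, finitely many of them suffice. The bound for quadratic Gauss integrals now gives the result. ∎

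**Lemma 3.2.2.** *Let $e\geq1$. There are $c,\delta>0$ with the following property. If $Q$ is a vector-valued polynomial of degree at most $e$ and $R=\sup_{\mathfrak o}|Q|>1$, then*
$$\int_{\{t\in\mathfrak o:\,|Q(t)|\leq1\}}(1+|Q'(t)|)^{-1/2}dt\leq cR^{-\delta}\operatorname{vol}\{t\in\mathfrak o:|Q(t)|\leq1\}.$$

*Proof.* It suffices to treat each maximal ball $t_0+\varpi^i\mathfrak o$ on which $|Q|\leq1$. Let $\rho$ be its radius and $Q_1(u)=Q(t_0+\varpi^iu)$. The coefficients of $Q_1$ are bounded, so $R\ll\rho^{-e}$.

By maximality, $|Q_1-Q_1(0)|$ exceeds $1$ somewhere on $\varpi^{-1}\mathfrak o$. As $F$ has characteristic zero, $Q_1'$ has a coefficient of absolute value $\gg1$. So the set where $|Q_1'|\leq\rho^{1/2}$ has measure $\ll\rho^{1/(2e)}$. Outside this set, $|Q'|\geq\rho^{-1/2}$. ∎

**3.3.** *Proof of Proposition 3.1.1.* By a twist and a partition of unity, we may use the chart given by (2.2). It consists of the pencils $a=a_0+ta_1$ of maps $F^m\to F^{m+n}$ which are injective at every geometric point of $\mathbb P^1$. The fibre at $z=0$ is the cokernel of $a_1$. The group of the chart is $\mathbf H=GL_m(F)\times GL_{m+n}(F)$.

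Let $J(h)$ be the modulus of $h\in\mathbf H$ acting on $\operatorname{Hom}(F^m,F^{m+n})$. Let $\Xi$ and $\Xi_{\mathbf H}$ be the Harish-Chandra functions of $G$ and $\mathbf H$. We write $\|g\|=\max(|g|,|g^{-1}|)$. Recall from [CHH] that the smooth coefficients of a tempered representation are bounded by a multiple of the Harish-Chandra function.

Fix a compact open set $\Omega$ of pencils which contains the supports and is stable under the translations $t\mapsto t+u$, $u\in\mathfrak o$. Choose a small ball $\mathfrak b$ around $t=0$. Locally on $\Omega$, trivialize the cokernels over $\mathfrak b$ by constant complements. For $a\in\Omega_h=\Omega\cap h^{-1}\Omega$, the element $h$ induces $\gamma:V_a\simeq V_{ha}$. We denote its matrices by $\gamma(t)$ for $t\in\mathfrak b$, and by $\gamma_0$ at $z=0$. The following facts hold uniformly in $a$ and $h$.

- We have $\gamma(t)=Q(t)/d(t)$, where $Q$ and $d$ are polynomials of bounded degree and $|d|\asymp1$ on $\mathfrak b$. This is Cramer's rule.
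- The function $\det\gamma(t)$ is a constant times a quotient of two such denominators. So $\operatorname{tr}(\gamma^{-1}\gamma')$ is bounded.
- We have $\|h\|\ll\sup_{\mathfrak b}\|\gamma(t)\|$. Indeed $h$ is the action of $\gamma$ on global sections, and a section is determined by its values on $\mathfrak b$.

By Lemma 3.2.1 it suffices to prove, for each $c_0$, the integrability on $\mathbf H$ of
$$I(h)=J(h)\int_{\Omega_h}\Xi(\gamma_0)\,\mathbf 1_{\|\gamma(0)\|\leq c_0}\,(1+|\gamma'(0)|)^{-1/2}\,da .$$
The translations of $t$ commute with $h$ and preserve $da$, $\Omega$ and $a_1$. We may therefore replace $t=0$ by any $t\in\mathfrak b$, and average over $\mathfrak b$.

If $\|\gamma(t)\|\leq c_0$ at one point of $\mathfrak b$, then $|\det\gamma|\asymp1$ on $\mathfrak b$, and so $\sup_{\mathfrak b}|Q|\gg\|h\|^{1/n}$. Lemma 3.2.2 then gives $\delta'>0$ and $c_1$ such that
$$I(h)\ll\|h\|^{-\delta'}\int_{\mathfrak b}J(h)\int_{\Omega_h}\Xi(\gamma_0)\,\mathbf 1_{\|\gamma(t)\|\leq c_1}\,da\,dt .$$
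Bound the indicator function by a multiple of $\Xi(\gamma(t))$. For fixed $t$, the matrices $a_1$ and $a_0+ta_1$ are independent linear coordinates. Hence $I(h)\ll\|h\|^{-\delta'}\phi(h)^2$, where
$$\phi(h)=J(h)^{1/2}\int_{\Omega'\cap h^{-1}\Omega'}\Xi\bigl(h:\operatorname{coker}a\to\operatorname{coker}ha\bigr)\,da .$$
Here $\Omega'$ is a compact open set of injective matrices, stable under the standard maximal compact subgroup of $\mathbf H$. Each cokernel carries the lattice which is the image of $\mathfrak o^{m+n}$.

Let $\pi_0$ be the spherical principal series of $G$ with coefficient $\Xi$. Then $\phi$ is a spherical coefficient of the representation of $\mathbf H$ on $L^2$ sections of $\pi_0(\operatorname{coker}a)$ over the injective matrices. This representation is parabolically induced from the representation $L^2(GL_m(F))\otimes\pi_0$ of $GL_m(F)\times GL_m(F)\times G$. It is thus tempered, and $\phi\ll\Xi_{\mathbf H}$. Finally, $\|h\|^{-\delta'}\Xi_{\mathbf H}(h)^2$ is integrable by [W, Lemme II.1.5]. ∎

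**3.4.** By Fubini's theorem, (3.1) depends only on the classes of $\varphi$ and $\varphi'$. It defines a hermitian form on $\mathcal M$.

For $L\in\mathfrak L$ of dimension $nk$, we put $A_L=S^k\prod B_{r,x}$, the factors being taken in any fixed order. For each $x$, the integer $r$ runs over the parts of the partition conjugate to the Jordan type of $L$ at $x$.

**Theorem 3.4.1.** *(i) Every word $A$ has an adjoint $A^*$ which is a word.*

*(ii) The inclusion $\pi^\infty\subset\mathcal H$ extends to a $T$-equivariant map $\operatorname{res}:\mathcal M^0\to\mathcal H$ preserving the forms.*

*(iii) The limit (2.1) exists in $\mathcal H$, and $H_Lv\doteq\operatorname{res}(A_Lv)$.*

*Proof.* (i) Both $\langle A_{r,x}\varphi,\varphi'\rangle$ and $\langle\varphi,B_{r,x}\varphi'\rangle$ are integrals over the fibre product of $C$, the Hecke correspondence and $C'$. The integrands agree in the sense of $\doteq$. So $A_{r,x}^*\doteq B_{r,x}$. Similarly $S^*\doteq S^{-1}$, and $T$ preserves the form.

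(ii) The trivial bundles form an open substack of $\mathcal B$, with sections $(\pi^\infty\otimes\sigma)_G$. The class of $v\otimes f$ is $\pi(f)v\in\pi^\infty$. On these classes (3.1) is the scalar product of $\mathcal H$, for a suitable normalization.

In a chart of degree $0$, the non-trivial bundles form a closed set of measure zero. Truncate $\varphi$ to larger and larger compact open subsets of its complement. We obtain elements $\varphi_i\in\pi^\infty$, and $\langle\varphi_i,\varphi'_{i'}\rangle\to\langle\varphi,\varphi'\rangle$ as $i,i'\to\infty$, by dominated convergence. So $(\varphi_i)$ is a Cauchy sequence, and we call its limit $\operatorname{res}\varphi$. The limit is determined by the numbers $\langle\varphi,v\rangle$, $v\in\pi^\infty$.

(iii) Represent $v$ by $v\otimes f$, where $f$ is the normalized indicator function of a small compact open subgroup $K$. Then $A_Lv$ is represented on the variety of chains of modifications $\mathcal O^n\subset\dots\subset V$. This variety maps birationally to the closure of the set of $V$ with $V/\mathcal O^n\simeq L$.

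In that set, $V(-k\infty)$ is trivial exactly when $V|_{\mathbb A^1}=P^{-1}F[z]^n$ with $P\in\mathcal P_L$. The trivialization is then $P$. Its value at $0$ is $P(0)$, and its jet at $\infty$ is $1+tP_1$.

The density of Lemma 2.3.1 (iii) is invariant under $SL_n(F[z])$, so it is given by $dI$. The trivialization of $\mathcal D$ on trivial bundles contributes the factor $|\Delta(I)|^{-n}$. Integration against $f$ averages $P$ under conjugation by $K$. Hence the truncation of $A_Lv$ to a $K$-stable set $\Omega_i$ is the integral in (2.1), up to a positive constant. We conclude by (ii). ∎

## 4. Integral models and finiteness

In this section we lift the smooth vectors to a Hecke module with a positive definite form, and show that they generate finite-dimensional subspaces there.

**4.1.** A *model* of a bundle $V$ is a vector bundle $\mathcal V$ on $\mathbb P^1_{\mathfrak o}$ with generic fibre $V$. Reflexive sheaves on a regular surface are locally free. So a model is the same as a lattice in $V\otimes F(z)$ over the discrete valuation ring $\mathfrak o[z]_{(\varpi)}$. In particular a model of $V$ determines a model of every modification of $V$.

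Present a bounded part of $\mathcal X_n$ as $X/\mathbf H$, by choosing a basis of $H^0(V(m))$ for some large $m$. Let $\widetilde X$ be the set of points of $X(F)$ together with a homothety class of models. A lattice has a basis made of $F(z)$-linear combinations of the chosen sections. Keeping their coefficients fixed carries the lattice to nearby points. This makes $\widetilde X$ a Hausdorff étale space over $X(F)$.

Replacing $X(F)$ by $\widetilde X$ in the definition of $\mathcal M$ gives a space $\widetilde{\mathcal M}$. The words act on it by the same correspondences. Summation over the models is a map $\widetilde{\mathcal M}\to\mathcal M$ which commutes with them.

The framing singles out one model $\mathcal V$ in each homothety class. The lattice $H^0(\mathcal V(m))$ is then a locally constant equivariant function on $\widetilde X$. Hence $\mathbf H(F)$ acts properly on $\widetilde X$. Averaging identifies $\widetilde{\mathcal M}$ with the space of invariant, locally constant functions
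$$u(\mathcal V,\iota)\in|\mathcal D|^n\otimes\psi_\mu\otimes\pi(V_0)$$
with compact support modulo isomorphism. On these functions the formulas of 2.4 hold pointwise.

**Lemma 4.1.1.** *The space $\widetilde{\mathcal M}$ has a positive definite hermitian form for which the adjoint of a word $A$ is $A^*$. Any two words satisfy $AA'\doteq A'A$ on $\widetilde{\mathcal M}$.*

*Proof.* Take the $L^2$ product of half-densities on $\widetilde X/\mathbf H(F)$. It unfolds to an integral like (3.1), taken over the isomorphisms which respect framings and models. So the proof of Theorem 3.4.1 (i) applies, with the same constants.

For the second assertion, the only case needing comment is that of two operators $A_{r,x}$. In either order, their product is given pointwise by an integral over chains $V\subset V'\subset V''$. Outside a set of measure zero, the chain is determined by $V''$. The type of $V''/V$ is then the same for both orders. We conclude by the remark following Lemma 2.3.1. ∎

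**4.2.** Identify $F^n$ with $E$ and $\mathfrak o^n$ with $\mathfrak o_E$. Fix $\mu_0\in\mathfrak o_E\cap F^\times\mu$, and an integer $c\geq2$ such that $\varpi^{c-2}\mathfrak o_E\subset\mathfrak o[\mu_0]$.

Rescaling the coordinate $z$ rescales $\mu$ and changes the notion of model, but leaves $\mathcal M$ and the words unchanged. Given $v\in\pi^\infty$, we can therefore arrange that
$$\mu=\varpi^{-k}\mu_0,\qquad k\geq2c,\qquad v\text{ is fixed by }1+\varpi^{l}M_n(\mathfrak o),\ \text{ where } l=k-c .$$
One choice of coordinate serves for any finite set of vectors.

Let $\tilde v\in\widetilde{\mathcal M}^0$ be the lift of $v$ supported on the trivial bundle with its standard framing and model. Let $A$ be a product of operators $A_{r,x}$ and $S^{\pm1}$, and put $u=A\tilde v$. We trivialize $|\mathcal D|$ by means of the models, and omit the twists at $\infty$ from the notation. Then
$$u(\mathcal V,\iota)=\int\tilde v(\mathcal V',\iota)\,d\nu,$$
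where $\nu$ is a finite positive measure on the chains $\mathcal V\subset\dots\subset\mathcal V'$.

Let $y$ be a closed point of $\mathbb P^1_\kappa$ distinct from $0$, from $\infty$, and from the reductions of the points $x$ occurring in $A$. Choose a monic lift of its minimal polynomial. Let $U_y\subset\mathbb P^1_{\mathfrak o}$ be the complement of the zeros of this lift. It is affine.

**Lemma 4.2.1.** *Let $g:\mathcal V_1\to\mathcal V_2$ be a homomorphism over $U_y$ whose reduction modulo $\varpi^l$ extends to an isomorphism on all of $\mathbb P^1$. Then*
$$u(\mathcal V_2,\iota g^{-1})=g\int\psi(-\operatorname{tr}\mu Y)\,\tilde v(\mathcal V_1',\iota)\,d\nu, \tag{4.1}$$
*where the matrix $Y$, defined in the proof, depends on the chain. If the hypothesis holds modulo $\varpi^k$, then $u(\mathcal V_2,\iota g^{-1})=g\,u(\mathcal V_1,\iota)$.*

*Proof.* The map $g$ is an isomorphism near every point of the special fibre other than $y$. It therefore matches the chains starting from $\mathcal V_1$ with those starting from $\mathcal V_2$. It preserves $\nu$, since it respects the quotients $\mathcal V'/\mathcal V$ and $\det g(x)/\det g(\infty)$ is a unit.

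Corresponding bundles $\mathcal V_1'$ and $\mathcal V_2'$ are isomorphic modulo $\varpi$. So one is trivial if and only if the other is. Suppose that they lie in the support of $\tilde v$, and let $\alpha_1,\alpha_2$ be the trivializations extending the framings. Write
$$g'=\alpha_2g\alpha_1^{-1}=1+tY+O(t^2).$$
Modulo $\varpi^l$, the matrix $g'$ is regular on $\mathbb P^1$, hence equal to $1$. So $g'(0)$ fixes $v$, which gives (4.1). Under the stronger hypothesis, $Y\in\varpi^kM_n(\mathfrak o)$. ∎

**Lemma 4.2.2.** *If $u(\mathcal V,\iota)\neq0$, the degrees of the summands of $\mathcal V/\varpi\mathcal V$ differ by at most $n-1$.*

*Proof.* Apply (4.1) with $\mathcal V_1=\mathcal V_2=\mathcal V$ and $g=1+X$, where
$$X\in\varpi^lH^0\bigl(U_y,\mathcal End\,\mathcal V(-[0]-2[\infty])\bigr).$$
Such a $g$ acts trivially on the values of $u$. The matrix $\beta=\alpha_2\alpha_1^{-1}$ is regular at $y$ and congruent to $1$ modulo $\varpi^l$. Hence
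$$g'\equiv\beta+\alpha_1X\alpha_1^{-1}\pmod{\varpi^{2l}} .$$
Let $\operatorname{Res}_y$ denote the sum of the residues in the residue disc of $y$, where all the poles of $g'$ lie. Since $2l\geq k$, the residue theorem gives
$$\psi(\operatorname{tr}\mu Y)=\psi\bigl(\operatorname{Res}_y\operatorname{tr}(\alpha_1^{-1}\mu\alpha_1X)\,dz\bigr).$$
For each chain, the right side is a character of the countable torsion group of the $X$ modulo $\varpi^k$. Average (4.1) over larger and larger finite subgroups. As $u(\mathcal V,\iota)\neq0$, the character is trivial for some chain.

Use the corresponding $\alpha_1$ to regard $\mathcal V$ as a subsheaf of $\mathcal E=\mathcal O\otimes\mathfrak o_E$ with $\mathfrak o$-flat quotient. The form $dz$ has a double pole at $\infty$. By Serre duality over $\mathfrak o/\varpi^c$, the triviality of the character means that
$$\mu_0\mathcal V\subset(\mathcal V+\varpi^c\mathcal E)([0]).$$
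Iterate this inclusion and divide by $\varpi^{c-2}$, using flatness. We obtain
$$\mathfrak o_E\mathcal V\subset(\mathcal V+\varpi^2\mathcal E)\bigl((n-1)[0]\bigr). \tag{4.2}$$

Let $\mathfrak p$ be the maximal ideal of $\mathfrak o_E$ and $e$ the ramification index of $E/F$. Let $\mathcal G_i$ be the image of $\mathcal V\cap\mathfrak p^i\mathcal E$ in $\mathfrak p^i\mathcal E/\mathfrak p^{i+1}\mathcal E$. It has full rank, and $\mathcal G_{i+e}\simeq\mathcal G_i$. The bundle $\mathcal V/\varpi\mathcal V$ is a successive extension of $\mathcal G_0,\dots,\mathcal G_{e-1}$.

Let $0\leq i<e$ and $i\leq j<i+e$. By (4.2), each element of $\mathfrak p^{j-i}$ maps $\mathcal G_i$ to $\mathcal G_j(n-1)$. The images of any one line subbundle of $\mathcal G_i$ span the target generically. So every summand of $\mathcal G_j$ has degree at least $d_i-(n-1)$, where $d_i$ is the largest degree of a summand of $\mathcal G_i$. The summands of all the $\mathcal G_j$ thus have degrees in one interval of length $n-1$. The same then holds for $\mathcal V/\varpi\mathcal V$. ∎

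**Theorem 4.2.1.** *The vectors $A\tilde v$, where $A$ runs over the words of degree $0$, span a finite-dimensional space.*

*Proof.* The torus $T$ is compact modulo the centre, which acts by scalars. So $T\tilde v$ spans a finite-dimensional space. By Lemma 4.1.1 we need only consider the vectors $u$ above.

The models of degree $0$ allowed by Lemma 4.2.2 form finitely many isomorphism classes modulo $\varpi^k$. An isomorphism modulo $\varpi^k$ lifts to the affine scheme $U_y$. By Lemma 4.2.1, any linear combination of the $u$ is therefore determined by its values on a fixed finite set of models.

Fix one such model $\mathcal V$. An endomorphism $g\equiv1\pmod{\varpi^k}$ over $U_y$ can be given any value at $0$ and any $1$-jet at $\infty$ satisfying this congruence. Lemma 4.2.1 then has three consequences.

- The value $u(\mathcal V,\iota)$ is fixed by the congruence subgroup of level $k$ at $0$. So it lies in a finite-dimensional space.
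- It determines the values at all framings congruent to $\iota$ modulo $\varpi^k$, and at their scalar multiples.
- It vanishes unless the lattice $\iota(\mathcal V_\infty)$ is stable under $\mu_0$.

Since $E$ is a field, there are finitely many $\mu_0$-stable lattices up to homothety. The theorem follows. ∎

## 5. The Whittaker coefficient

**5.1.** In this section we choose the basis of $F^n$ so that $\mu e_i=e_{i+1}$ for $i<n$. Let $\mu_j$ be the lower right $j\times j$ block of $\mu$. We denote the first basis vector of each $F^j$ by $\varepsilon$, and its stabilizer in $GL_j(F)$ by $\mathrm{Mir}_j$. Let $N_j$ be the upper unipotent subgroup.

Following [BZ1], a smooth $\mathrm{Mir}_{j+1}$-module $\tau$ is the space of compactly supported sections of a $GL_j(F)$-equivariant sheaf on $F^j$. The stalk $\tau_w$ is the space of coinvariants of the unipotent radical $\operatorname{Hom}(F^j,F)$ for the character $\eta\mapsto\psi(\eta(w))$. We write $\Phi\tau$ for the $\mathrm{Mir}_j$-module $\tau_\varepsilon$.

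Let $\mathcal Y_j$ be the stack of framed bundles of rank $j$ with a global section $s$ such that $s(\infty)=\varepsilon$. Let $\mathcal Y_j^\circ$ be the open part where $s$ has no zero. For a $\mathrm{Mir}_{j+1}$-module $\tau$ and a $\mathrm{Mir}_j$-module $\tau'$, we put
$$\Gamma_j(\tau)=\Gamma\bigl(\mathcal Y_j,|\mathcal D|^j\otimes\psi_{\mu_j}\otimes\tau_{s(0)}\bigr),\qquad\Gamma_j^\circ(\tau')=\Gamma\bigl(\mathcal Y_j^\circ,|\mathcal D|^j\otimes\psi_{\mu_j}\otimes\tau'(V_0,s(0))\bigr).$$
We also put $\Gamma_0(\tau)=\tau$. By 2.2 (b), $\Gamma_j^\circ(\Phi\tau)\subset\Gamma_j(\tau)$.

For $r\leq j$, the formula $A_{r,x}\varphi(V,s)=\int_{V\subset V'}\varphi(V',s)$ defines an operator on both spaces. It is functorial in the coefficient module.

**Lemma 5.1.1.** *There is an isomorphism $\Gamma_j^\circ(\tau')\simeq\Gamma_{j-1}(\tau')$, functorial in $\tau'$, which raises the degree by $j-1$. It commutes with the $A_{r,x}$, $r<j$, up to positive constants.*

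*Proof.* The stack $\mathcal Y_1^\circ$ is a point, so let $j\geq2$. Put $\overline V=V/\mathcal Os$. We work over a bounded chart for $\overline V$ and take $m$ large. Consider the vector bundles
$$E^1=\operatorname{Ext}^1\bigl(\overline V,\mathcal O(-m[\infty]-[0])\bigr),\qquad E^0=\operatorname{Hom}\bigl(\overline V,\mathcal O(-[\infty])/\mathcal O(-m[\infty]-[0])\bigr).$$
Then $\mathcal Y_j^\circ$ is the quotient of $E^1$ by $E^0$, acting by translations. By Serre duality, its relative canonical bundle is $\mathcal D$. This factor supplies the measure for the Fourier transform along $E^1$, and $|\mathcal D|^{j-1}$ remains.

Using the form $dz/z$, the dual of $E^1$ is the space of sections $s'$ of $\overline V((m-1)[\infty])$. After the Fourier transform, $E^0$ acts through characters which depend on the jets of $s'$ at $\infty$ and at $0$. We compute its coinvariants, choosing the signs of the pairings accordingly.

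At $\infty$, we have
$$\operatorname{tr}\mu_j\begin{pmatrix}0&\eta\\0&Y\end{pmatrix}=\eta(\varepsilon)+\operatorname{tr}\mu_{j-1}Y .$$
Taking coinvariants is therefore restriction to the $s'\in H^0(\overline V(\infty))$ with $s'(\infty)=\varepsilon$, and the sheaf $\psi_{\mu_{j-1}}$ remains. At $0$, taking coinvariants replaces $\tau'$ by $\tau'_{s'(0)}$. We obtain $\Gamma_{j-1}(\tau')$, the point of $\mathcal Y_{j-1}$ being $(\overline V(\infty),s')$.

Finally, let $(V',s)\in\mathcal Y_j^\circ$. The subsheaves $V\subset V'$ containing $s$ correspond to the subsheaves $\overline V\subset\overline V{}'$. For a fixed such inclusion, the Hecke operator integrates along the linear surjection $E^1(\overline V{}')\to E^1(\overline V)$. The Fourier transform turns this into restriction along the transposed injection, which includes the sections of $\overline V$ in those of $\overline V{}'$. This is the Hecke operator of $\mathcal Y_{j-1}$. ∎

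Alternating these isomorphisms with the inclusions $\Gamma^\circ\subset\Gamma$, we get a functorial injection
$$i_j:\Phi^j\tau\hookrightarrow\Gamma_j(\tau).$$
Its image lies in degree $-j(j-1)/2$.

**5.2.** Let $\tau$ be a smooth $\mathrm{Mir}_{j+1}$-module. Its coinvariants under $[N_{j+1},N_{j+1}]$ form a sheaf $\tau^{\mathrm{ab}}$ on the space $F^j$ of characters of $N_{j+1}$. This sheaf is equivariant under the diagonal torus, and its stalk at $(1,\dots,1)$ is $\Phi^j\tau$.

**Definition 5.2.1.** We say that $\tau$ is *separated* if no non-zero section of $\tau^{\mathrm{ab}}$ vanishes on $(F^\times)^j$.

**Proposition 5.2.1.** *Let $\tau$ be separated, and let $\varphi\in\Gamma_j(\tau)$ be homogeneous and non-zero. Then some product of operators $A_{r,x}$ carries $\varphi$ to a non-zero element of the image of $i_j$.*

*Proof.* We argue by induction on $j$, the case $j=0$ being trivial.

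Let $\mathcal Y_j^{\leq k}$ be the open substack where $s$ has at most $k$ zeros, counted with multiplicity. Choose $k$ minimal such that $\varphi$ comes from $\mathcal Y_j^{\leq k}$. By 2.2 (b), the restriction $\varphi_k$ of $\varphi$ to the closed stratum with exactly $k$ zeros is non-zero.

Let $\mathrm{Pol}_k$ be the space of monic polynomials of degree $k$. The map $(f,V,s)\mapsto(V(k\infty),fs)$ identifies $\mathrm{Pol}_k\times\mathcal Y_j^\circ$ with this stratum. Thus
$$\varphi_k\in\Gamma_j^\circ(\tau^{(k)})\simeq\Gamma_{j-1}(\tau^{(k)}),\qquad\text{where }\tau^{(k)}=\Gamma_c\bigl(\mathrm{Pol}_k(F),\ f\mapsto\tau_{f(0)\varepsilon}\bigr).$$
The sections of $(\tau^{(k)})^{\mathrm{ab}}$ are those of the pull-back of $\tau^{\mathrm{ab}}$ under $(f,w)\mapsto(f(0),w)$. For $k\geq1$ this map is a linear projection, so $\tau^{(k)}$ is separated. For $k=0$ the same follows from torus equivariance.

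By induction, there is a product $A$ of operators $A_{r,x}$, $r<j$, such that $A\varphi_k=i_{j-1}(\xi)$ with $\xi\neq0$. Here $\xi$ is a section on $\mathrm{Pol}_k(F)$, and $\xi(f)$ lies in the stalk of $\tau^{\mathrm{ab}}$ at $(f(0),1,\dots,1)$. Since $\tau$ is separated and $\tau^{\mathrm{ab}}$ is equivariant, we can choose $f$ with $f(0)\neq0$ and $\xi(f)\neq0$.

Let $A_f$ be the product of the $A_{j,x}$ over the zeros $x$ of $f$, with multiplicity. Up to a non-zero scalar, it is the pull-back along $(V,s)\mapsto(V(k\infty),fs)$. So $A_f\varphi$ lies in $\Gamma_j^\circ(\Phi\tau)$. Up to that scalar, it is the image of $\varphi_k$ under the evaluation map
$$\tau^{(k)}\to\tau_{f(0)\varepsilon}\simeq\Phi\tau .$$
By functoriality, $AA_f\varphi$ is a non-zero multiple of $i_j(\xi(f))$. ∎

**5.3.** Put $d_0=-n(n-1)/2$. A tempered representation of $G$ is generic, so $\Phi^{n-1}\pi^\infty$ is a line.

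**Theorem 5.3.1.** *Suppose that the $\mathrm{Mir}_n$-module $\pi^\infty$ is separated. There is a linear form $\ell$ on $\mathcal M^{d_0}$ with the following property. For every non-zero $u\in\mathcal M^0$, there is a word $A$ of degree $d_0$ such that $\ell(Au)\neq0$.*

*Proof.* Let $\mathcal U\subset\mathcal X_n$ be the open substack of bundles without a summand of positive degree. Let $\mathcal M_{\mathcal U}\subset\mathcal M$ be its space of sections. It is stable under $T$ and the $A_{r,x}$.

On $\mathcal U$, a non-zero section has no zero, and $H^0(V)$ embeds in $V_\infty=F^n$. So the part of $\mathcal Y_n$ above $\mathcal U$ is open in $\mathcal Y_n^\circ$. It is also the closed substack of $\mathcal U$ defined by $\varepsilon\in H^0(V)$. Restriction therefore gives a map
$$\rho:\mathcal M_{\mathcal U}\to\Gamma_n^\circ(\pi^\infty)\simeq\Gamma_{n-1}(\pi^\infty).$$
It commutes with the $A_{r,x}$, $r<n$, up to positive constants. Compose $\rho$ with a linear form which is non-zero on the image of $i_{n-1}$. Let $\ell$ be any extension of the result to $\mathcal M^{d_0}$.

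Let $u\neq0$. After applying a power of $S$, we may assume that $u\in\mathcal M_{\mathcal U}$, and that $u$ does not come from the open part where $H^0(V)=0$. Let $b\geq1$ be minimal such that $u$ comes from the part of $\mathcal U$ where $\dim H^0(V)\leq b$. Then $u$ has non-zero restriction to the stratum $\dim H^0(V)=b$.

This stratum maps to the Grassmannian of $b$-planes in $F^n$. By 2.2 (c), $u$ has non-zero restriction to the fibre over some $b$-plane. The torus $T$ is transitive on $F^n\smallsetminus\{0\}$. After translating $u$ by $T$, we may assume that this plane contains $\varepsilon$. Then $\rho(u)\neq0$ by 2.2 (b), and Proposition 5.2.1 applies. ∎

## 6. Restriction of a tempered representation to an elliptic maximal torus

**6.1.** Put $N=N_n$, and let $\psi$ also denote its standard generic character. For a standard parabolic subgroup $MU$, let $\pi_U$ be the Jacquet module of $\pi^\infty$. Let $Z_M$ be the centre of $M$ and $U^-$ the opposite unipotent radical.

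**Definition 6.1.1.** We say that $\pi$ is *regular* if, for every $M$, the finite-dimensional $Z_M$-module $(\pi_U)_{N\cap M,\psi}$ is a sum of pairwise distinct characters.

**Lemma 6.1.1.** *If $\pi$ is regular, then $\pi^\infty$ is separated.*

*Proof.* We use the standard relation between Whittaker functions and Jacquet modules (compare [BH]). Let $W_v$ be the Whittaker function of $v\in\pi^\infty$. For a diagonal matrix $a$, the value of the section $v$ at the point $(a_i/a_{i+1})_i$ is $W_v(a)$.

Suppose that the subsheaf of sections vanishing on $(F^\times)^{n-1}$ is non-zero. By equivariance, it has a non-zero stalk at a point whose coordinates are $0$ or $1$. This stalk is a $Z_M$-submodule of $(\pi_U)_{N\cap M,\psi}$ for some $M\neq G$. By regularity, it contains the whole image of a non-zero generalized eigenspace of $Z_M$ in $\pi_U$.

Choose $v$ whose image $\bar v\in\pi_U$ is a non-zero element of that eigenspace. The eigenspace is $M$-stable. So for each $m\in M$ we have $W_v(ma)=0$ whenever $a\in Z_M$ contracts $U$ sufficiently.

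For $f\in C_c^\infty(G)$, define a smooth linear form by $\lambda_f(w)=\int f(g)W_w(g)\,dg$. These forms exhaust the contragredient $\pi^\vee$. If $f$ is supported in the open cell $NMU^-$, then $\lambda_f(\pi(a)v)=0$ for $a$ sufficiently contracting.

The forms attached to the open cell already span $(\pi^\vee)_{U^-}$. Indeed, for any other cell $NwMU^-$, the group $N\cap wU^-w^{-1}$ contains a simple root subgroup.

Now use Casselman's perfect pairing between $\pi_U$ and $(\pi^\vee)_{U^-}$ [C, §4.2]. For $a$ strictly contracting and $i$ large,
$$\langle a^i\bar v,\bar\lambda_f\rangle=\lambda_f(\pi(a^i)v)=0 .$$
As $a$ acts on $\pi_U$ invertibly and locally finitely, the left side also vanishes for $i=0$. Hence $\bar v=0$, a contradiction. ∎

**Lemma 6.1.2.** *Square-integrable representations are regular. The tempered representations which are not regular form a set of Plancherel measure zero.*

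*Proof.* A tempered representation has the form $\chi_1\delta_1\times\dots\times\chi_m\delta_m$, with $\delta_i$ square-integrable and $\chi_i$ unitary and unramified. Each Jacquet module of $\delta_i$ is zero, or irreducible and generic [Z, §9].

By the geometric lemma [BZ2], $\pi_U$ is filtered by induced representations. They are indexed by the ways $(n_{ij})$ of distributing the size of each $\delta_i$ among the blocks of $M$. Each contributes at most one character to $(\pi_U)_{N\cap M,\psi}$. On the centre of the $j$-th block, this character is a fixed character times $\prod_i\chi_i^{n_{ij}}$.

For $m=1$ there is only one index. In general, two distinct indices give the same character only on a subset of positive codimension in the torus of the $(\chi_i)$. ∎

**6.2.** We can now prove the main result.

**Theorem 6.2.1.** *Let $(\pi,\mathcal H)$ be an irreducible tempered representation of $GL_n(F)$.*

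*(i) There is an orthonormal basis $(v_i)$ of $\mathcal H$, each $v_i$ being a weight vector of $T$ for a character $\chi_i$, and there are functions $\beta_i:\mathfrak L\to\mathbb C$, with the following property. Every smooth vector is a finite sum $v=\sum c_iv_i$, and*
$$H_Lv=\sum\beta_i(L)\,c_iv_i\qquad(L\in\mathfrak L).$$

*(ii) Suppose that $\pi$ is regular, for example square-integrable. Then the pairs $(\chi_i,\beta_i)$ are pairwise distinct.*

*(iii) Suppose again that $\pi$ is regular. Let $w\in\mathcal H$ be a weight vector of $T$ such that $\langle H_Lv,w\rangle=\beta(L)\langle v,w\rangle$ for some function $\beta$, all $L$ and all $v\in\pi^\infty$. Then $w$ is a multiple of one of the $v_i$.*

*Proof.* Let $\mathcal M'\subset\mathcal M^0$ be the subspace generated by $\pi^\infty$ under the words of degree $0$.

(i) Take finitely many smooth vectors, and choose the coordinate as in 4.2. By Theorem 4.2.1, their lifts generate a finite-dimensional Hilbert space $\mathcal W\subset\widetilde{\mathcal M}^0$, stable under the words of degree $0$.

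We claim that these words commute on $\mathcal W$. By Lemma 4.1.1 we have $AA^*\doteq A^*A$, and taking traces shows that $A$ is normal. For two normal operators, $AA'$ and $A'A$ have the same Hilbert–Schmidt norm. So $AA'\doteq A'A$ forces $AA'=A'A$.

Hence $\mathcal W$ is a sum of joint eigenspaces, and on each of them $A^*$ has the conjugate eigenvalue to $A$. The images of the spaces $\mathcal W$ exhaust $\mathcal M'$, so $\mathcal M'$ has the same properties.

By Theorem 3.4.1, the images under $\operatorname{res}$ of the eigenspaces of $\mathcal M'$ are mutually orthogonal. Their sum contains $\pi^\infty$. Each is spanned by components of smooth vectors, so it has countable dimension. The Gram–Schmidt process in each image gives the $v_i$. The formula for $H_L$ follows from Theorem 3.4.1 (iii).

(ii) By 2.4 and Lemma 4.1.1, a word of degree $0$ is, up to a scalar, an element of $T$ or its product with some $A_L$. So $(\chi_i,\beta_i)$ determines the eigenvalues of all these words. It suffices to show that the eigenspaces of $\mathcal M'$ are lines.

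Any two vectors of an eigenspace lift to one eigenspace $\mathcal W_0$ of some $\mathcal W$. Let $A$ and $A'$ be words of degree $d_0$, with $A$ non-zero on $\mathcal W_0$. The word $A^*A$ acts on $\mathcal W_0$ by a scalar. This scalar is non-zero because the form on $\widetilde{\mathcal M}$ is definite. The word $A^*A'$ also acts by a scalar, and
$$A'(A^*A)\doteq A(A^*A').$$
Thus $A'$ is proportional to $A$ on $\mathcal W_0$.

It follows that the linear forms $\ell\circ A'$ are all proportional on the image of $\mathcal W_0$ in $\mathcal M^0$. By Lemma 6.1.1 and Theorem 5.3.1, their common kernel is zero. So this image has dimension at most $1$.

(iii) Choose $i$ with $\langle v_i,w\rangle\neq0$, and let $\mathcal V_0\subset\pi^\infty$ be a finite-dimensional subspace. By (ii), some linear combination of elements of $T$ and of their products with the $H_L$ acts on $\mathcal V_0$ as the orthogonal projection onto $\mathbb Cv_i$. The hypothesis on $w$ then gives a constant $c$ such that
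$$\langle v,v_i\rangle\langle v_i,w\rangle=c\,\langle v,w\rangle\qquad(v\in\mathcal V_0).$$
Since $\mathcal V_0$ is arbitrary and $\pi^\infty$ is dense, $w$ is proportional to $v_i$. ∎

**Remarks.** (i) For $n=2$, the characters $\chi_i$ are already distinct, as they are for the Weil representation in [MT]. For $n\geq3$ their multiplicities are unbounded. When $\pi$ is regular, the theorem splits each weight space into lines which depend only on the character $Y\mapsto\psi(\operatorname{tr}\mu Y)$.

(ii) The Weil representation of the dual pair $(GL_n,GL_n)$ is realized on $L^2(M_n(F))\simeq L^2(G)$. By Lemma 6.1.2, assertion (ii) of the theorem applies to almost every constituent of its Plancherel decomposition.

(iii) Unlike the results of [MT], the theorem gives no closed formula for the eigenvectors, and it does not list the eigenvalues which occur.
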